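\documentclass[12pt,leqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\zz}{\mathbf{z}}
\newtheorem{lemma}{\indent\sc Lemma}[section]
\newtheorem{theorem}[lemma]{\indent\sc Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Lower estimates of densities for L\'evy processes without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
Abstract
\end{center}
\begin{scriptsize}
We give short proofs of Sztonyk's two general lower bounds for densities of symmetric jump L\'evy processes. The Gaussian bound follows from the inequality $p_t(x)^4\leq p_t(2x)p_t(0)^3$ and turns out to hold in the whole space. The Poissonian bound comes from a single term of a Poisson series. As an application we recover the two-sided estimates for L\'evy measures with bounded support.
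\end{scriptsize}

\footnotetext{{\it MS Classification}: 60G51, 60E07, 60J35.\\
{\it Key words and phrases}: L\'evy process, transition density, heat kernel, correlation inequality.}

\section{Introduction}

Throughout, $\nu$ is a symmetric measure on $\Rd\setminus\{0\}$, $d\geq1$, which has infinite mass and integrates $1\wedge|y|^2$. The associated L\'evy process has at time $t$ the law $P_t$ with characteristic function $e^{-t\Phi}$, where
\[
\Phi(\xi)=\int\bigl(1-\cos(\xi\cdot y)\bigr)\,\nu(dy),\quad \xi\in\Rd .
\]
The function $\Psi(r)=\sup_{|\xi|\leq r}\Phi(\xi)$ is continuous, nondecreasing and unbounded, and it vanishes at $0$. The spatial scale at time $t$ is
\[
h(t)=\frac{1}{\sup\{r>0:\ \Psi(r)=1/t\}},\quad t>0 .
\]
Thus $h$ is increasing and $\Psi(1/h(t))=1/t$. As in \cite{Sz}, the basic hypothesis is that, for some $M_0>0$ and $t_p\in(0,\infty]$,
\begin{equation}\label{A1}
\int_{\Rd}e^{-t\Phi(\xi)}|\xi|\,d\xi\leq M_0\,h(t)^{-d-1},\quad 0<t<t_p. \tag{{\bf A1}}
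\end{equation}
Under this hypothesis every $P_t$, $t>0$, has a continuous density $p_t$.

Our purpose is to give simpler proofs of the two main results of Sztonyk \cite[Theorems 1.1 and 1.2]{Sz}. We obtain them in the following stronger form.

\begin{theorem}\label{main1}
Suppose that \eqref{A1} holds with $t_p=\infty$. For every $c_3>0$ there are $c_1,c_2>0$ such that
\[
p_t(x)\geq c_1h(t)^{-d}e^{-c_2|x|^2/t},\quad t\geq c_3,\ x\in\Rd .
\]
\end{theorem}

\begin{theorem}\label{main2}
Suppose that \eqref{A1} holds and that the absolutely continuous part of $\nu$ has a density bounded below by a positive constant on $\{0<|y|<r_0\}$, for some $r_0>0$. For every $c_4>0$ there are $c_1,c_2,c_3>0$ such that
\[
p_t(x)\geq c_1e^{-c_2|x|\log(c_3|x|/t)},\quad t>0,\ |x|\geq\max\{r_0,c_4t\}.
\]
\end{theorem}

In \cite{Sz} the first bound is restricted to $|x|\leq c_4t$ and the second to $t<t_p$. Both theorems are proved in Section \ref{lower}, where Lemmas \ref{gauss} and \ref{poisson} give explicit constants.

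The proofs in \cite{Sz}, the only earlier ones we know, use chaining as in \cite{CKK08}: time is cut into many short intervals, and the process is led from $0$ to $x$ through a sequence of balls. For the first theorem the length of the chain is matched to $t$ and $x$ through an auxiliary minorant of $\Psi(s)/s$. This uses two results of \cite{KSz}, a near-diagonal estimate and a comparison of $\Psi$ with truncated moments of $\nu$. The second theorem needs another chain. Its links come from a lower bound of $p_t$ in terms of $\nu$, which in turn requires estimates for a process truncated at a time-dependent level.

Here we work at one fixed time and need neither chain. Theorem \ref{main1} rests on the inequality
\begin{equation}\label{doubling}
\frac{p_t(2x)}{p_t(0)}\geq\left(\frac{p_t(x)}{p_t(0)}\right)^{4},
\end{equation}
which is a consequence of the Cauchy--Schwarz inequality. Doubling the distance costs at most a fourth power, and this is exactly Gaussian decay. For Theorem \ref{main2} we keep one term of a Poisson series and translate it to the origin, where its Fourier integral has a nonnegative integrand. The two proofs use only Fourier inversion and elementary inequalities.

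Inequality \eqref{doubling} has a history outside the theory of L\'evy processes. Regev and Stephens-Davidowitz \cite[Theorem 2.1 and Corollary 2.2]{RS} proved it for Gaussian sums over cosets of a lattice. Price \cite{Pr} showed that heat kernels of finite abelian Cayley graphs are limits of such sums, so they satisfy it too. We take from \cite{RS} both the form of the inequality and the idea of writing a product of two values as an inner product. The substitution and the expansion by which we do so are those of Ginibre \cite{Gi}. What we add is the direct proof for L\'evy densities and the use of \eqref{doubling} in place of chaining.

A third result singled out in \cite[Theorem 1.3]{Sz} applies the two bounds to processes with bounded jumps. It concerns nonincreasing functions $f:(0,r_0]\to(0,\infty)$ such that, for some $M_1,M_2>0$ and $d<\beta_1\leq\beta_2<d+2$,
\begin{equation}\label{A2}
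M_1(R/r)^{\beta_1}\leq f(r)/f(R)\leq M_2(R/r)^{\beta_2},\quad 0<r\leq R\leq r_0. \tag{{\bf A2}}
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\begin{theorem}\label{main3}
Suppose that $\nu$ has a density $\bar\nu$ which vanishes for $|y|\geq r_0$, and that $\bar\nu(y)\asymp f(|y|)$ for $0<|y|<r_0$, with $f$ as above. Then each $P_t$, $t>0$, has a continuous density $p_t$, and there are positive constants $C^*,c_1,\dots,c_{10}$ for which the following hold.
\begin{enumerate}
\item If $|x|\leq h(t)$, then $p_t(x)\asymp h(t)^{-d}$.
\item If $h(t)\leq|x|\leq r_0$, then $p_t(x)\asymp tf(|x|)$.
\item If $t\geq r_0/C^*$ and $|x|\leq C^*t$, then
\[
c_1h(t)^{-d}e^{-c_2|x|^2/t}\leq p_t(x)\leq c_3h(t)^{-d}e^{-c_4|x|^2/t}.
\]
\item If $|x|\geq\max\{r_0,C^*t\}$, then
\[
c_5e^{-c_6|x|\log(c_7|x|/t)}\leq p_t(x)\leq c_8e^{-c_9|x|\log(c_{10}|x|/t)}.
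\]
\end{enumerate}
\end{theorem}

We prove it in Section \ref{bounded}, which is not needed for Theorems \ref{main1} and \ref{main2}. The upper bounds there use known methods: exponential tilting as in \cite{KS}, and removal of the jumps longer than a fraction of $|x|$ as in \cite{BGK,CK}. We do not revisit the tempered processes treated in \cite{Sz}, nor the finer exponents in its Lemmas 3.1--3.3.

Among related results, two-sided bounds for jump kernels of finite range or exponential decay go back to Chen, Kim and Kumagai \cite{CKK08,CKK11}. Grzywny and Szczypkowski \cite{GS} characterize the on-diagonal upper bound by $h(t)^{-d}$. They also obtain lower bounds on balls whose radius is any fixed multiple of $h(t)$, for processes that need not be symmetric.

\section{Preliminaries}\label{prelim}

We write $\widehat g(\xi)=\int e^{i\xi\cdot y}g(y)\,dy$. Balls $B(x,r)$ are open, and $\omega_d$ is the volume of $B(0,1)$. Under \eqref{A1} the function $e^{-t\Phi}$ is integrable for $t<t_p$, and hence for all $t>0$. Since it is even,
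\begin{equation}\label{inversion}
p_t(x)=(2\pi)^{-d}\int e^{i\xi\cdot x}e^{-t\Phi(\xi)}\,d\xi
=(2\pi)^{-d}\int\cos(\xi\cdot x)\,e^{-t\Phi(\xi)}\,d\xi .
\end{equation}

Next we recall the Poisson series. Let $j\geq0$ be an even integrable function with $j(y)\,dy\leq\nu(dy)$, and put $\lambda=\int j$. The L\'evy measure $\nu(dy)-j(y)\,dy$ has the exponent $\Phi'=\Phi-\lambda+\widehat j$, which lies between $\Phi-2\lambda$ and $\Phi$. It therefore has continuous transition densities $p'_t$. Expanding $e^{t\widehat j}$ in the identity $e^{-t\Phi}=e^{-\lambda t}e^{t\widehat j}e^{-t\Phi'}$ and inverting term by term, we get
\begin{equation}\label{series}
p_t(x)=e^{-\lambda t}\sum_{n=0}^\infty\frac{t^n}{n!}\,(j^{*n}*p'_t)(x),\quad x\in\Rd,
\end{equation}
where $j^{*0}=\delta_0$. All the terms are nonnegative.

\section{Lower estimates}\label{lower}

We begin with \eqref{doubling}.

\begin{lemma}\label{key}
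If $e^{-t\Phi}$ is integrable, then $p_t(x)^4\leq p_t(2x)\,p_t(0)^3$ for all $x\in\Rd$.
\end{lemma}

\begin{proof}
Put $\varphi=e^{-t\Phi}$ and $a_z(u)=1-\cos(u\cdot z)$. By the addition formula for the cosine,
\[
a_z(u+v)+a_z(u-v)=2a_z(u)+2a_z(v)-2a_z(u)a_z(v).
\]
We integrate this against $-t\nu(dz)$, exponentiate, and expand the exponential of the last term:
\[
\varphi(u+v)\varphi(u-v)
=\varphi(u)^2\varphi(v)^2\sum_{n=0}^\infty\frac{(2t)^n}{n!}\left(\int a_z(u)a_z(v)\,\nu(dz)\right)^{n}
=\int g_\zz(u)g_\zz(v)\,\Pi(d\zz).
\]
Here $\zz=(z_1,\dots,z_n)$ runs over tuples of all lengths $n\geq0$, and
\[
\Pi=\sum_{n=0}^\infty\frac{(2t)^n}{n!}\,\nu^{\otimes n},\qquad g_\zz=\varphi^2a_{z_1}\cdots a_{z_n}.
\]
Each $g_\zz$ is nonnegative, even and integrable, so $\widehat g_\zz$ is real.

Now write $p_t(x)p_t(y)$ as a double integral by \eqref{inversion}, and substitute $u+v$ and $u-v$ for the two variables. With $\gamma=2^d(2\pi)^{-2d}$ this gives
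\begin{align*}
p_t(x)p_t(y)&=\gamma\iint e^{iu\cdot(x+y)}e^{iv\cdot(x-y)}\varphi(u+v)\varphi(u-v)\,du\,dv\\
&=\gamma\int\widehat g_\zz(x+y)\,\widehat g_\zz(x-y)\,\Pi(d\zz).
\end{align*}
Fubini's theorem applies because $g_\zz\geq0$ and $\varphi(u+v)\varphi(u-v)$ is integrable on $\mathbb{R}^{2d}$. Using this identity at $(x,x)$, $(2x,0)$ and $(0,0)$, together with the Cauchy--Schwarz inequality, we obtain
\[
p_t(x)^4=\left(\gamma\int\widehat g_\zz(2x)\widehat g_\zz(0)\,d\Pi\right)^2
\leq\gamma\int\widehat g_\zz(2x)^2\,d\Pi\cdot\gamma\int\widehat g_\zz(0)^2\,d\Pi
=p_t(2x)p_t(0)^3.\qedhere
\]
\end{proof}

The lemma carries a bound near the origin to the whole space. The first two displays in the next proof are the usual near-diagonal argument; compare \cite{KSz}.

\begin{lemma}\label{gauss}
Suppose that \eqref{A1} holds, and let $A=eM_0/\omega_d$. Then
\[
p_t(x)\geq\frac{\omega_d}{2e(2\pi)^d}\,h(t)^{-d}\exp\left(-\frac{12A^2|x|^2}{h(t)^2}\right),\quad 0<t<t_p,\ x\in\Rd .
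\]
\end{lemma}

\begin{proof}
Write $h=h(t)$ and $q=p_t/p_t(0)$. Since $t\Phi\leq1$ on $B(0,1/h)$,
\[
(2\pi)^dp_t(0)=\int e^{-t\Phi(\xi)}\,d\xi\geq e^{-1}\omega_dh^{-d}.
\]
As $1-\cos s\leq|s|$, it follows from \eqref{inversion} and \eqref{A1} that
\[
1-q(y)\leq\frac{|y|\,M_0h^{-d-1}}{e^{-1}\omega_dh^{-d}}=\frac{A|y|}{h},\quad y\in\Rd .
\]
Let $k\geq0$ be the least integer with $2^k\geq2A|x|/h$. Then $q(2^{-k}x)\geq1/2$ and $4^k\leq1+16A^2|x|^2/h^2$. Applying Lemma \ref{key} $k$ times, we get
\[
q(x)\geq q(2^{-k}x)^{4^k}\geq2^{-1-16A^2|x|^2/h^2}.
\]
It remains to multiply by $p_t(0)$ and to note that $16\log2<12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{gauss} it suffices to bound $h(t)^2/t$ from below for $t\geq c_3$. For a positive integer $n$ we have $|\sin ns|\leq n|\sin s|$, so $\Phi(n\xi)\leq n^2\Phi(\xi)$ and $\Psi(nr)\leq n^2\Psi(r)$. Take $n=\lceil h(t)/h(c_3)\rceil\leq2h(t)/h(c_3)$. Then
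\[
\frac1{c_3}=\Psi\left(\frac1{h(c_3)}\right)\leq\Psi\left(\frac n{h(t)}\right)\leq\frac{n^2}{t}\leq\frac{4}{h(c_3)^2}\cdot\frac{h(t)^2}{t}.\qedhere
\]
\end{proof}

For the second theorem we keep only the contribution of $n$ jumps, each close to $x/n$.

\begin{lemma}\label{poisson}
Suppose that $e^{-t\Phi}$ is integrable and that $\nu(dy)\geq\kappa\ind_{B(0,r_0)}(y)\,dy$, where $\kappa,r_0>0$. Put $\lambda=\kappa\omega_dr_0^d$ and $\Lambda=\lambda+\Psi(2/r_0)$. Then for every positive even integer $n\geq2|x|/r_0$,
\[
p_t(x)\geq\frac{\omega_d}{(\pi r_0)^d}\,\frac{e^{-\Lambda t}}{n!}\left(\frac{\lambda t}{2^{d+1}}\right)^{n}.
\]
\end{lemma}

\begin{proof}
Let $j=\kappa\ind_{B(0,r_0)}$ and $b=\ind_{B(0,r_0/2)}$. Since $|x/n|\leq r_0/2$, we have $j\geq\kappa\,b(\,\cdot-x/n)$, and so $j^{*n}\geq\kappa^nb^{*n}(\,\cdot-x)$. The $n$-th term of \eqref{series} gives
\[
p_t(x)\geq e^{-\lambda t}\frac{(\kappa t)^n}{n!}\,(b^{*n}*p'_t)(0)
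=e^{-\lambda t}\frac{(\kappa t)^n}{n!}\,(2\pi)^{-d}\int\widehat b(\xi)^n\,e^{-t\Phi'(\xi)}\,d\xi .
\]
The integrand is nonnegative, because $\widehat b$ is real and $n$ is even. We may therefore restrict the integral to $|\xi|\leq2/r_0$. On this ball $\Phi'\leq\Phi\leq\Psi(2/r_0)$, and
\[
\kappa\,\widehat b(\xi)=\kappa\int_{|y|<r_0/2}\cos(\xi\cdot y)\,dy\geq2^{-d}\lambda\cos1\geq2^{-d-1}\lambda .
\]
The ball has volume $\omega_d(2/r_0)^d$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Lemma \ref{poisson} with $n=2\lceil|x|/r_0\rceil$. Since $|x|\geq r_0$, we have $2|x|/r_0\leq n\leq4|x|/r_0$. Hence $n!\leq(4|x|/r_0)^n$ and $t\leq|x|/c_4\leq nr_0/(2c_4)$, so that
\[
p_t(x)\geq\frac{\omega_d}{(\pi r_0)^d}\left(\frac{t}{c_3|x|}\right)^{n},
\qquad c_3=\max\left\{\frac1{c_4},\ \frac{2^{d+3}e^{\Lambda r_0/(2c_4)}}{\lambda r_0}\right\}.
\]
As $t/(c_3|x|)\leq1$, we may replace $n$ by $4|x|/r_0$. This is the asserted bound with $c_2=4/r_0$.
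\end{proof}

\section{Application to L\'evy measures with bounded support}\label{bounded}

From now on $\nu$ and $f$ are as in Theorem \ref{main3}. All constants depend only on $d$, $r_0$, $f$ and the constants in $\bar\nu\asymp f$. The letters $c,C$ may change their values from line to line. We write $h=h(t)$, $\alpha=\beta_1-d\in(0,2)$, and
\[
w(r)=r^df(r)\quad\text{for }r\leq r_0,\qquad w(r)=(r_0/r)^2w(r_0)\quad\text{for }r>r_0 .
\]
Condition \eqref{A2} gives
\begin{equation}\label{scaling}
c\,(R/r)^\alpha\leq w(r)/w(R)\leq C\,(R/r)^2,\quad 0<r\leq R .
\end{equation}

\begin{lemma}\label{symbol}
There is a constant $K$ such that $\int(1\wedge|y|^2/r^2)\,\nu(dy)\leq Kw(r)$ for all $r>0$. Moreover, \eqref{A1} holds with $t_p=\infty$ and $M_0\leq C$, and
\[
tw(h)\asymp1,\qquad p_t(x)\leq p_t(0)\leq Ch^{-d},\qquad t>0,\ x\in\Rd .
\]
\end{lemma}

\begin{proof}
For $r\leq r_0$ the first claim follows by integrating the bounds $f(s)\leq M_2(r/s)^{\beta_2}f(r)$ for $s<r$ and $f(s)\leq M_1^{-1}(r/s)^{\beta_1}f(r)$ for $s>r$. For $r\geq r_0$ both sides are constant multiples of $r^{-2}$.

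With $r=1/|\xi|$ we now have
\[
2Kw(r)\geq\Phi(\xi)\geq c\,f(r\wedge r_0)\int_{|y|<r\wedge r_0}(\xi\cdot y)^2\,dy\geq c\,w(r).
\]
By \eqref{scaling} it follows that $\Psi(1/r)\asymp w(r)$, so $tw(h)\asymp1$. It also follows that $t\Phi(\xi)\geq c\,(h|\xi|)^\alpha$ for $|\xi|\geq1/h$. Therefore $\int|\xi|^me^{-t\Phi(\xi)}\,d\xi\leq Ch^{-d-m}$ for $m=0,1$, which proves the remaining claims.
\end{proof}

For $\rho>0$, let $p^\rho_t$ be the density $p'_t$ of Section \ref{prelim} which corresponds to $j=\bar\nu\ind_{\{|y|\geq\rho\}}$. In particular $p_t^{r_0}=p_t$.

\begin{lemma}\label{upper}
For $t,\rho>0$, $s\geq0$ and $x\neq0$,
\begin{align}
p^\rho_t(x)&\leq p^\rho_t(0)\exp\bigl(-s|x|+Ktw(\rho)(\cosh(s\rho)-1)\bigr),\label{tilt}\\
p_t(x)&\leq C\,t\,w(|x|)\,|x|^{-d}.\label{onejump}
\end{align}
\end{lemma}

\begin{proof}
When the L\'evy measure has bounded support, all exponential moments are finite and the L\'evy--Khintchine formula holds for complex arguments \cite[Theorem 25.17]{Sa}. Thus for $a\in\Rd$ the Fourier transform of $y\mapsto e^{a\cdot y}p^\rho_t(y)$ has modulus
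\[
\exp\Bigl(t\int_{|y|<\rho}\bigl(\cosh(a\cdot y)\cos(\xi\cdot y)-1\bigr)\nu(dy)\Bigr)
\leq e^{-t\Phi'(\xi)}\exp\Bigl(t\int_{|y|<\rho}\bigl(\cosh(a\cdot y)-1\bigr)\nu(dy)\Bigr).
\]
Take $a=sx/|x|$. Then $\cosh(a\cdot y)-1\leq(\cosh(s\rho)-1)|y|^2/\rho^2$ for $|y|<\rho$, and Fourier inversion gives \eqref{tilt}.

If $|x|\leq h$, then \eqref{onejump} follows from $p_t(x)\leq Ch^{-d}\leq Ctw(h)h^{-d}$ and \eqref{scaling}. Let $|x|>h$, and put $N=1+d/\alpha$, $\rho=|x|/N$ and $\tau=tw(\rho)$. By \eqref{scaling},
\[
\tau\asymp tw(|x|)\leq C(h/|x|)^\alpha\leq C .
\]
In \eqref{series} we have $\lambda t\leq K\tau\leq C$, so the term $n=0$ gives $p^\rho_t(0)\leq e^{\lambda t}p_t(0)\leq Ch^{-d}$. For $n\geq1$ we have $j^{*n}*p_t^\rho\leq\lambda^{n-1}\|j\|_\infty$, and hence
\[
p_t(x)\leq p^\rho_t(x)+t\|j\|_\infty\leq p^\rho_t(x)+C\tau|x|^{-d}.
\]
Finally, \eqref{tilt} with $e^{s\rho}=1+1/\tau$ yields $p^\rho_t(x)\leq Ch^{-d}\tau^{1+d/\alpha}\leq C\tau|x|^{-d}$.
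\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Set $C^*=2eKr_0w(r_0)$. Part 1 follows from Lemmas \ref{gauss} and \ref{symbol}. The lower bounds in parts 3 and 4 are given by Theorems \ref{main1} and \ref{main2}, and the upper bound in part 2 is \eqref{onejump}. Three bounds remain.

For the lower bound in part 2, use \eqref{series} with $j=\frac12\bar\nu\ind_{\{|y|\geq|x|/2\}}$. Here $\lambda t\leq Ktw(|x|/2)\leq C$, since $|x|\geq h$. The measure $\nu(dy)-j(y)\,dy$ lies between $\nu/2$ and $\nu$, so Lemma \ref{symbol} applies to it with the same $w$ and with constants independent of $x$. Its spatial scale is then comparable to $h$ by \eqref{scaling}, and Lemma \ref{gauss} gives $p'_t\geq ch^{-d}$ on $B(0,h)$. Let $D$ be the ball of radius $h/4$ centred at $x-hx/(4|x|)$. For $y\in D$ we have $|x|/2<|y|<|x|$ and $|x-y|<h$. The term $n=1$ therefore gives
\[
p_t(x)\geq ct\int_Dj(y)\,p'_t(x-y)\,dy\geq c\,tf(|x|).
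\]

For the upper bound in part 3, apply \eqref{tilt} with $\rho=r_0$ and $s=|x|/(C^*r_0t)$. Then $sr_0\leq1$, so $\cosh(sr_0)-1\leq s^2r_0^2$, and we obtain
\[
p_t(x)\leq p_t(0)\,e^{-|x|^2/(2C^*r_0t)}.
\]

For the upper bound in part 4, put $Q=e|x|/(C^*t)\geq e$ and $R=4r_0(1+d/\alpha)$. We show that $p_t(x)\leq CQ^{-|x|/R}$. If $r_0\leq|x|\leq R$, then \eqref{onejump} gives $p_t(x)\leq Ct\leq C/Q$, which is enough. If $|x|>R$, apply \eqref{tilt} with $\rho=r_0$ and $e^{sr_0}=Q$. Since $Ktw(r_0)Q=|x|/(2r_0)$ and $\log Q\geq1$, we get
\[
p_t(x)\leq Ch^{-d}Q^{-|x|/(2r_0)}.
\]
By \eqref{scaling} and $tw(h)\asymp1$ we have $h^{-\alpha}\leq C(1+1/t)\leq CQ$. As $d/\alpha\leq|x|/(4r_0)$, we conclude that $p_t(x)\leq CQ^{-|x|/(4r_0)}\leq CQ^{-|x|/R}$.
\end{proof}

\end{document}
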